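\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the number of unit-volume simplices, and a tight\\
Szemer\'edi--Trotter theorem for determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n$ points in $\R^d$ span $O(n^{d+1/3})$ simplices of unit volume, for every
fixed $d\ge 3$. The problem goes back to Erd\H{o}s and Purdy. For tetrahedra in $\R^3$ the
previous bound was $O(n^{7/2})$, and for large $d$ the previous exponent approached the trivial
value $d+1$. We deduce this from a tight result: the maximum number of $d$-tuples of determinant $1$
among $n$ distinct vectors in $\R^d$ is $\Theta(n^{d-2/3})$. This settles the unit minor
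problem for matrices with distinct columns. Our bound remains tight, up to a constant factor,
when the $d$ vectors are drawn from $d$ sets of arbitrary sizes.
\end{abstract}

\section{Introduction}

How many of the simplices spanned by $n$ points in $\R^d$ can have the same positive volume?
Here a simplex has $d+1$ vertices, and after scaling we may take the volume to be $1$.
Denote the maximum by $T_d(n)$. Throughout the paper $d$ is fixed, and implied constants may
depend on it.

The planar case is Oppenheim's problem on unit-area triangles. Erd\H{o}s and Purdy~\cite{EP71},
who also raised the question in higher dimensions, proved that $T_2(n)$ is $\Omega(n^2\log\log n)$
and $O(n^{5/2})$. Pach and Sharir~\cite{PS92} lowered the upper bound to $O(n^{7/3})$. After
further progress in \cite{DST09,AS10}, Raz and Sharir~\cite{RS} reached $O(n^{20/9})$,
and Raz, Sharir and Shkredov~\cite{RSS} obtained a smaller exponent for convex grids.

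Much less has been known for $d\ge 3$. The planar construction lifts to give
$T_d(n)=\Omega(n^d\log\log n)$; see Example (ii) below. In three dimensions, the best earlier
upper bound that we know of is the following.

\begin{theorem}[{\bf Dumitrescu and T\'oth~\cite{DT08}}]\label{DT}
Any $n$ points in $\R^3$ span $O(n^{7/2})$ tetrahedra of unit volume.
\end{theorem}

For general $d$, a result of Do~\cite{Do18}, recalled below, gives
$T_d(n)=O(n^{d+1-d/(d^2-d+1)+\eps})$ for every $\eps>0$. This saves only about $1/d$ over the
trivial exponent $d+1$. We improve both bounds, with a saving that does not deteriorate as the
dimension grows.

\begin{theorem}\label{main}
For every $d\ge 3$, any $n$ points in $\R^d$ span $O(n^{d+1/3})$ simplices of unit volume.
In particular, $n$ points in $\R^3$ span $O(n^{10/3})$ tetrahedra of unit volume.
\end{theorem}

We obtain Theorem~\ref{main} by solving the problem completely for simplices that share a vertex.
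With that vertex at the origin, the question is how many $d\times d$ minors of a $d\times n$ real
matrix with distinct columns can equal $\pm1$. This is known as the \emph{unit minor problem}.
Farber, Ray and Smorodinsky~\cite{FRS14} studied it for totally positive matrices. For
arbitrary matrices with distinct columns, Do~\cite{Do18} gave the lower bound $\Omega(n^{d-2/3})$ and the upper bound
$O(n^{d-d/(d^2-d+1)+\eps})$, the latter through a Zarankiewicz-type theorem for semi-algebraic hypergraphs
(see also Tidor and Yu~\cite{TY24}). The two exponents agree only for $d=2$.
We show that the lower bound is the truth.

\begin{theorem}\label{minors}
For every $d\ge 2$, the maximum number of $d$-element subsets of determinant $\pm1$ in a set of
$n$ vectors in $\R^d$ is $\Theta(n^{d-2/3})$.
\end{theorem}

The only external result that the proofs use is the Szemer\'edi--Trotter theorem.

\begin{theorem}[{\bf Szemer\'edi and Trotter~\cite{ST83}}]\label{ST}
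(i) Any $M$ points and $N$ lines in the plane have $O(M^{2/3}N^{2/3}+M+N)$ incidences, and this
order is attained for all $M,N\ge1$.
(ii) For $k\ge 2$, the number of lines that contain at least $k$ of $M$ given points is
$O(M^2/k^3+M/k)$, and these lines have $O(M^2/k^2+M)$ incidences with the points.
\end{theorem}

The last assertion follows by substituting the bound on the number of lines in (i), since
$M^{4/3}k^{-2/3}\le M^2/k^2+M$. By generic projection, the upper bounds also hold for points
and lines in a real affine or projective space of any dimension.

Our proof is by induction on $d$, and the induction needs sets of unequal sizes. Put
\begin{equation}\label{Phi}
\Phi_d(n_1,\dots,n_d):=\sum_{i<j}(n_in_j)^{2/3}\prod_{r\ne i,j}n_r\;+\;\sum_{i}\prod_{r\ne i}n_r .
\end{equation}
This function is symmetric and nondecreasing in each variable, and $\Phi_2$ is the
Szemer\'edi--Trotter bound. The general form of our result is as follows.

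\begin{theorem}\label{general}
Let $d\ge2$, let $U_1,\dots,U_d\subset\R^d$ be finite sets of sizes $n_1,\dots,n_d$, and let $t\neq0$. Then
$$
\bigl|\{(u_1,\dots,u_d)\in U_1\times\dots\times U_d\mid \det(u_1,\dots,u_d)=t\}\bigr|
=O\bigl(\Phi_d(n_1,\dots,n_d)\bigr),
$$
with a constant that depends only on $d$. When $1\le n_1\le\dots\le n_d$, the bound reads
$$
O\Bigl(\bigl(n_1^{2/3}n_2^{2/3}+n_2\bigr)\,n_3\cdots n_d\Bigr),
$$
and it is tight for every choice of the sizes.
\end{theorem}

No general position assumption is made. Taking all the sets equal gives the upper bound in
Theorem~\ref{minors}. For Theorem~\ref{main}, let $P$ be the given set, and apply
Theorem~\ref{general} with $U_1=\dots=U_d=P-o$ and $t=d!$, once for each of the $n$ points $o\in P$.

\medskip
\noindent{\bf Examples.}

\noindent
(i) The following construction gives the known lower bound, and shows that Theorem~\ref{general} is tight.
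Let $e_1,\dots,e_d$ be the standard basis, and let $\pi$ be the span of $e_1,e_2$. Choose in $\pi$ a set of $n_1$ lines and a set
$U_2$ of $n_2$ points that attain the bound in Theorem~\ref{ST}(i), translated so that no line passes through the origin.
Each line has the form $\{v\in\pi\mid\det(u,v)=t\}$ for a unique $u\in\pi$; let $U_1$ consist of these vectors $u$.
For $i\ge3$, let $U_i$ be any $n_i$ points of $e_i+\pi$. Then $\det(u_1,\dots,u_d)=\det(u_1,u_2)$, so every incidence
yields $n_3\cdots n_d$ solutions. For the lower bound in Theorem~\ref{minors}, take $t=1$,
$n_i=\lfloor n/d\rfloor$, and any $n$-element set containing all the $U_i$.

\noindent
(ii) Place a planar set with $T_2(m)$ unit-area triangles in $\pi$, and $m$ points in each plane $e_i+\pi$, $i\ge3$.
A unit-area triangle in $\pi$, together with one point from each of the other planes, spans a simplex of volume $2/d!$. Hence
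$T_d((d-1)m)\ge m^{d-2}\,T_2(m)$.

\medskip
We do not determine the order of $T_d(n)$ itself, and we do not improve the planar bound; for $d=2$ our
estimate is that of \cite{PS92}. By Example~(i), the exponent $d+1/3$ is the best that one can get by bounding
the worst case at each vertex separately. By Example~(ii), an exponent below $d+2/9$, in any dimension,
would improve on \cite{RS}.

\medskip
Here is the idea of the proof. We fix one vector $u$ of the tuple and project along it, which lowers the
dimension by one. Projection along an edge is also the approach of \cite{DT08}. The difficulty is that many
points can have the same image. Now, $s$ points on a line that is parallel to $u$ and misses the origin span
$s$ distinct directions, all in one plane through $u$. In projective terms, $u$ then lies on a rich line.
This can happen for all $u$ if these vectors span few directions. We therefore choose, in each tuple,
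to project along the vector whose direction is \emph{least popular} in its own set. With this choice we obtain
a weighted dichotomy in the spirit of Beck~\cite{Beck}: large multiplicities are rare, except inside a family of planes that
hardly overlap, and in those planes Theorem~\ref{ST} applies directly. The division into rich and poor
configurations, and the dyadic treatment of multiplicities, are modeled on \cite{RSS}.

Section~\ref{sec:pairs} establishes the two halves of this dichotomy, and Section~\ref{sec:prf} contains the
proof of Theorem~\ref{general}.

\section{Properties of heavy and light pairs}\label{sec:pairs}

We start with the case $d=2$ of Theorem~\ref{general}, in a coordinate-free form.

\begin{lemma}\label{base}
Let $\omega$ be an alternating bilinear form on a two-dimensional real vector space, let $U,V$ be finite
subsets of the space, and let $t\ne0$. Then the number of pairs $(u,v)\in U\times V$ with $\omega(u,v)=t$ is
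$O(|U|^{2/3}|V|^{2/3}+|U|+|V|)$.
\end{lemma}
\noindent{\bf Proof.}
If $\omega$ vanishes identically, there are no such pairs. Otherwise $\omega$ is nondegenerate, and each
$u\neq0$ defines a line $\{v\mid\omega(u,v)=t\}$. As $t\ne0$, distinct vectors define distinct lines,
and Theorem~\ref{ST}(i) applies. $\hfill\Box$

\medskip
A \emph{direction} is a one-dimensional linear subspace of $\R^d$, and a \emph{central plane} is a
two-dimensional one. These are the points and the lines of a projective space, so Theorem~\ref{ST} applies to them.

Let $W\subset\R^d\setminus\{0\}$ be finite. The \emph{level} of a point $w\in W$ is the unique integer
$\lambda(w)\ge0$ for which
\begin{equation}\label{level}
2^{-\lambda(w)-1}|W|<|W\cap\R w|\le 2^{-\lambda(w)}|W| .
\end{equation}
Thus a high level means an unpopular direction. The level of a point is always computed in the set from which
that point is drawn.

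For the rest of this section, fix nonempty finite sets $U,V\subset\R^d\setminus\{0\}$, and put $M:=|U|$, $N:=|V|$.
For $l\ge0$, let $D_l$ be the set of directions spanned by the points of $V$ of level at most $l$,
and put $\gamma_l:=2^{-l}|D_l|$. If the points of $V$ of level exactly $j$ span $\delta_j$ directions, then
$\sum_j\delta_j2^{-j}\le2$, by \eqref{level}. Since $\gamma_l=2^{-l}\sum_{j\le l}\delta_j$, we get
\begin{equation}\label{gamma}
\gamma_l\le2\quad\text{for every $l$},\qquad\text{and}\qquad\sum_{l\ge0}\gamma_l\le4 .
\end{equation}

\begin{definition}\label{def:heavy}
A central plane is \emph{$l$-heavy} if it contains at least $2^{1+5l/9}$ directions of $D_l$.
A pair $(u,v)\in U\times V$ is \emph{admissible} if $u$ and $v$ are linearly independent and
$\lambda(v)\le\lambda(u)$. An admissible pair is \emph{heavy} if the central plane that it spans is
$\lambda(v)$-heavy, and \emph{light} otherwise.
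\end{definition}

The first half of the dichotomy says that heavy pairs obey the planar bound.

\begin{lemma}\label{heavy}
Let $\omega$ be an alternating bilinear form on $\R^d$, and let $t\ne0$. The number of heavy pairs
$(u,v)$ with $\omega(u,v)=t$ is $O(M^{2/3}N^{2/3}+M+N)$.
\end{lemma}
\noindent{\bf Proof.}
Since $|D_j|\le2^{j+1}$, Theorem~\ref{ST}(ii) shows that the number of $j$-heavy planes is
$O(2^{2j-5j/3}+2^{j-5j/9})=O(2^{4j/9})$. Let $H_l$ be the set of central planes that are $j$-heavy for some $j\le l$.
Then $|H_l|=O(2^{4l/9})$. For a central plane $\pi$, put
$$
U_\pi:=\{u\in U\cap\pi\mid\pi\in H_{\lambda(u)}\},\qquad
V_\pi:=\{v\in V\cap\pi\mid\pi\in H_{\lambda(v)}\}.
$$
A heavy pair $(u,v)$ that spans $\pi$ belongs to $U_\pi\times V_\pi$, because
$\pi\in H_{\lambda(v)}\subseteq H_{\lambda(u)}$.

For $u\in U$, let $h(u)$ be the number of planes of $H_{\lambda(u)}$ that contain $u$. Two distinct central planes
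share at most one direction, and a direction contains at most $2^{-l}M$ points of $U$ of level $l$.
Using the inequality $h\le1+\binom h2$, valid for all integers $h\ge0$, we obtain
$$
\sum_\pi|U_\pi|=\sum_{u\in U}h(u)\le M+\sum_{l\ge0}\binom{|H_l|}{2}2^{-l}M
=O\Bigl(M+M\sum_{l\ge0}2^{-l/9}\Bigr)=O(M).
$$
The same argument gives $\sum_\pi|V_\pi|=O(N)$. By the Cauchy--Schwarz inequality,
$$
\sum_\pi\bigl(|U_\pi||V_\pi|\bigr)^{2/3}\le\Bigl(\sum_\pi\bigl(|U_\pi||V_\pi|\bigr)^{1/2}\Bigr)^{4/3}
=O(M^{2/3}N^{2/3}).
$$
It remains to apply Lemma~\ref{base} to $U_\pi$, $V_\pi$ and the restriction of $\omega$ to $\pi$, and to sum over $\pi$.
$\hfill\Box$

\medskip
The second half says that a light pair seldom spans a plane that contains many directions.

\begin{lemma}\label{light}
For every real $b\ge2$, the number of light pairs $(u,v)$ whose span contains at least $b$ directions of
$D_{\lambda(v)}$ is $O(MN/b^{4/5})$.
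\end{lemma}
\noindent{\bf Proof.}
It suffices to count the light pairs for which the number of such directions lies in $[b,2b)$,
and then to sum the resulting bounds for $b,2b,4b,\dots$

Fix the levels $l=\lambda(v)$ and $L=\lambda(u)$. Admissibility gives $L\ge l$. Lightness gives
$b<2^{1+5l/9}$, that is,
\begin{equation}\label{lbig}
2^l>(b/2)^{9/5}.
\end{equation}
Let $Q$ be the number of central planes that contain at least $b$ and fewer than $2b$ directions of $D_l$.
By Theorem~\ref{ST}(ii) and \eqref{gamma},
$$
Q=O\left(\frac{\gamma_l^2\,2^{2l}}{b^3}+\frac{2^l}{b}\right).
$$
Let $\alpha_LM$ be the number of points of $U$ of level $L$, so that $\sum_L\alpha_L=1$. These points span at most
$\alpha_L2^{L+1}$ directions. By Theorem~\ref{ST}(i), the number of incidences between these directions and the $Q$ planes is
$$
O\left(2^{2L/3}Q^{2/3}+\alpha_L2^L+Q\right).
$$
Charge a pair $(u,v)$ to the incidence between $\R u$ and the span of $u$ and $v$. Given the incidence, there
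are at most $2^{-L}M$ choices for $u$, and at most $2b\cdot2^{-l}N$ choices for $v$. Hence the number of pairs with
levels $l,L$, divided by $MN$, is
$$
O\left(\frac{\gamma_l^{4/3}\,2^{-(L-l)/3}}{b}+b^{1/3}2^{-(L+l)/3}+\alpha_L\,b\,2^{-l}
+\frac{\gamma_l^2\,2^{-(L-l)}}{b^2}+2^{-L}\right).
$$
Summing over $L\ge l$, and using $\gamma_l\le2$ and $b\ge2$, we get
$$
O\left(\frac{\gamma_l}{b}+b^{1/3}2^{-2l/3}+b\,2^{-l}\right).
$$
Finally, we sum over the values of $l$ that satisfy \eqref{lbig}. By \eqref{gamma}, the total is
$$
O\left(b^{-1}+b^{1/3-6/5}+b^{1-9/5}\right)=O\left(b^{-4/5}\right),
$$
as required. $\hfill\Box$

\medskip
We now turn this into a bound on the multiplicities that arise under projection. For $u\in U$, put
$$
V(u):=\{v\in V\mid(u,v)\text{ is light}\},
$$
and let $y(u,s)$ be the number of lines parallel to $u$ that contain at least $s$ points of $V(u)$.

\begin{lemma}\label{proj}
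For every integer $s\ge1$,
$$
\sum_{u\in U}y(u,s)^{4/3}=O\left(\frac{MN^{4/3}}{s^{32/15}}\right).
$$
\end{lemma}
\noindent{\bf Proof.}
Parallel lines are disjoint, so $y(u,s)\le N/s$. As $\frac13+\frac95=\frac{32}{15}$, it is enough to show that
\begin{equation}\label{first}
\sum_{u\in U}y(u,s)=O\left(\frac{MN}{s^{9/5}}\right).
\end{equation}
This is trivial for $s\le3$, so let $s\ge4$.

Consider a line counted by $y(u,s)$. It misses the origin, because the points of $V(u)$ are linearly independent of $u$.
Its points therefore span distinct directions, and these lie in a single central plane that contains $u$.
List the points of $V(u)$ on the line in order of nondecreasing level. If $v$ is in position $\lceil s/2\rceil$ or later,
then $v$ and its predecessors provide at least $s/2$ directions of $D_{\lambda(v)}$ in the span of $u$ and $v$.
There are at least $s/2$ such points $v$ on the line. A pair $(u,v)$ determines its line, so
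Lemma~\ref{light}, with $b=s/2$, gives
$$
\frac s2\sum_{u\in U}y(u,s)=O\left(\frac{MN}{s^{4/5}}\right),
$$
which is \eqref{first}. $\hfill\Box$

\section{Proof of Theorem~\ref{general}}\label{sec:prf}

Tightness was shown in Example (i). We prove the upper bound by induction on $d$, for all $t\ne0$ simultaneously.
The case $d=2$ is Lemma~\ref{base}, so let $d\ge3$. The zero vector belongs to no solution, and $\Phi_d$ is monotone,
so we may assume that the sets $U_i$ are nonempty and do not contain $0$.

In a solution $(u_1,\dots,u_d)$, each entry $u_i$ has a level in its own set $U_i$. Classify the solutions according to an
index at which this level is largest. Permuting the sets preserves $\Phi_d$, and at most changes the sign of $t$.
Hence, at the cost of a factor $d$, it suffices to count the solutions with
$$
\lambda(u_i)\le\lambda(u_d)\qquad\text{for all }i<d .
$$
From now on we consider only these solutions. Their entries are linearly independent, since $t\neq0$. Thus, for each $i<d$, the pair
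$(u_d,u_i)$ is admissible in the sense of Definition~\ref{def:heavy}, applied with $U=U_d$ and $V=U_i$.

For $i<d$, put
$$
k_i:=2+\left(\frac{n_i^2}{n_d}\right)^{1/3},\qquad R_i:=\prod_{r\ne i,d}n_r .
$$
By the definition \eqref{Phi}, writing $\Phi_d$ for $\Phi_d(n_1,\dots,n_d)$, we have
\begin{equation}\label{terms}
\bigl((n_in_d)^{2/3}+n_i+n_d\bigr)R_i\le\Phi_d .
\end{equation}

We call a solution \emph{heavy} if the pair $(u_d,u_i)$ is heavy for some $i<d$. We call it \emph{rich} if, for some $i<d$,
the line $u_i+\R u_d$ contains at least $k_i$ points of $U_i$. A solution that is neither heavy nor rich is \emph{poor}.
We estimate the three kinds in turn.

\paragraph{Heavy solutions.}
Fix $i<d$, and fix all the entries other than $u_i$ and $u_d$; there are $R_i$ ways to do so. The determinant is then an
alternating bilinear form in the two remaining entries. By Lemma~\ref{heavy}, it equals $t$ on
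$O((n_in_d)^{2/3}+n_i+n_d)$ heavy pairs $(u_d,u_i)$. Summing over $i$ and using \eqref{terms} gives the following estimate.

\begin{lemma}\label{h}
The number of heavy solutions is $O(\Phi_d)$.
\end{lemma}

\paragraph{Rich solutions.}
Fix $i<d$. Choose a line $\ell$ that contains at least $k_i$ points of $U_i$, and a point $u_i\in U_i\cap\ell$.
By Theorem~\ref{ST}(ii), the number of choices is
$$
O\left(\frac{n_i^2}{k_i^2}+n_i\right)=O\left((n_in_d)^{2/3}+n_i\right).
$$
Next choose the entries other than $u_i$ and $u_d$, in $R_i$ ways. If $\ell=u_i+\R u_d$, then $u_d$ lies in the
direction parallel to $\ell$. On this one-dimensional space the determinant is a linear function of $u_d$, and so it takes the
nonzero value $t$ at most once. Thus our choices determine the solution, and \eqref{terms} applies again.

\begin{lemma}\label{r}
The number of rich solutions is $O(\Phi_d)$.
\end{lemma}

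\paragraph{Poor solutions.}
This is where the induction hypothesis is used. In this part the indices $i,j,r$ range over $\{1,\dots,d-1\}$,
and $s,s_1,\dots,s_{d-1}$ range over the powers of two $1,2,4,\dots$

Fix $u\in U_d$. Let $U_i(u)$ be the set of points $v\in U_i$ for which $(u,v)$ is light, and let $Y_i(u,s)$ be the set of lines
parallel to $u$ that contain at least $s$ and fewer than $2s$ points of $U_i(u)$. For fixed $i$ and $u$ all these lines are disjoint, so
\begin{equation}\label{mass}
\sum_s s\,|Y_i(u,s)|\le n_i .
\end{equation}
Moreover, Lemma~\ref{proj} gives
\begin{equation}\label{moment}
\sum_{u\in U_d}|Y_i(u,s)|^{4/3}=O\left(\frac{n_d\,n_i^{4/3}}{s^{32/15}}\right).
\end{equation}

The lines parallel to $u$ are the points of the quotient space $\R^d/\R u$. The expression $\det(u_1,\dots,u_{d-1},u)$ depends only
on the images of $u_1,\dots,u_{d-1}$ in this quotient. It is a nonzero alternating $(d-1)$-linear form there, and is therefore
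the determinant with respect to a suitable basis.

In a poor solution with $u_d=u$, each $u_i$ belongs to $U_i(u)$, and its image belongs to $Y_i(u,s_i)$ for some $s_i<k_i$.
Each element of $Y_i(u,s_i)$ is the image of fewer than $2s_i$ points of $U_i(u)$. We apply the induction hypothesis in the quotient,
to the sets $Y_i(u,s_i)$, and conclude that the number of poor solutions is
\begin{equation}\label{sum}
O\Biggl(\,\sum_{u\in U_d}\ \sum_{s_1<k_1,\,\dots,\,s_{d-1}<k_{d-1}} s_1\cdots s_{d-1}\;
\Phi_{d-1}\bigl(|Y_1(u,s_1)|,\dots,|Y_{d-1}(u,s_{d-1})|\bigr)\Biggr).
\end{equation}
We expand $\Phi_{d-1}$ according to \eqref{Phi}, and treat its two kinds of terms separately.

Consider first the term indexed by a pair $i<j$. For each $r\ne i,j$, summation over $s_r$ contributes a factor of at most $n_r$,
by \eqref{mass}. What remains is estimated by the Cauchy--Schwarz inequality and \eqref{moment}:
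\begin{align*}
\sum_{s_i,s_j}s_is_j&\sum_{u\in U_d}|Y_i(u,s_i)|^{2/3}|Y_j(u,s_j)|^{2/3}\\
&\le\sum_{s_i,s_j}s_is_j\Bigl(\sum_{u\in U_d}|Y_i(u,s_i)|^{4/3}\Bigr)^{1/2}\Bigl(\sum_{u\in U_d}|Y_j(u,s_j)|^{4/3}\Bigr)^{1/2}\\
&=O\Bigl(n_d\,(n_in_j)^{2/3}\sum_{s_i,s_j}(s_is_j)^{-1/15}\Bigr)
=O\left(n_d\,(n_in_j)^{2/3}\right).
\end{align*}
The last sum converges because $s_i$ and $s_j$ are powers of two. Hence this term contributes to \eqref{sum} at most a constant
multiple of $(n_in_j)^{2/3}\,n_d\prod_{r\ne i,j}n_r$, which is one of the terms of $\Phi_d$.

Consider next the term $\prod_{r\ne i}|Y_r(u,s_r)|$, indexed by a single $i$. By \eqref{mass}, summation over the variables $s_r$ with $r\ne i$
contributes a factor of at most $R_i$. The powers of two below $k_i$ add up to less than $2k_i$, and there are $n_d$ choices of $u$.
The contribution of this term is therefore
$$
O(n_dk_iR_i)=O\Bigl(\bigl(n_d+(n_in_d)^{2/3}\bigr)R_i\Bigr)=O(\Phi_d),
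$$
by \eqref{terms}. The number of terms depends only on $d$, so we have proved the last estimate that we need.

\begin{lemma}\label{p}
The number of poor solutions is $O(\Phi_d)$.
\end{lemma}

Lemmas~\ref{h}, \ref{r} and \ref{p} together complete the induction step. This proves Theorem~\ref{general}, and with it
Theorems~\ref{main} and~\ref{minors}. $\hfill\Box$

\medskip
\noindent{\bf Remark.}
The real field entered the argument only through Theorem~\ref{ST}. That theorem also holds over the complex numbers,
by results of T\'oth~\cite{Toth} and Zahl~\cite{Zahl}, so Theorems~\ref{minors} and~\ref{general} hold in $\mathbb C^d$, with the same proof.

\end{document}
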